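\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dtree}{2^{<\omega}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ess}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\par\noindent\textsf{#1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Duals of stopping-time spaces]{Factorisation in the duals of stopping-time
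Banach spaces: singular operators and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania and Lechner proved that the identity on the dual $D^E$ of the stopping-time space $S^E$
factors, with constant $(1+\eta)/\delta$, through every operator with $\delta$-large diagonal,
provided that the subsymmetric basis of $E$ is incomparably non-$c_0$ on antichains. We obtain
this conclusion under a weaker condition, which concerns only the quotient of $E^*$ by its
separable part and holds for Orlicz spaces and for shrinking bases. Under the same condition we
prove a factorisation theorem in the dual of the branch space $B^E$, and we show that this dual
is primary.

We also show that the theorem for $D^E$ becomes false if no hypothesis is imposed. For the
Lorentz space with weights $1/n$ the norm estimate fails, although the identity still factors
through every operator with large diagonal.
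\end{abstract}

\maketitle

\section{Introduction and main results}

Rosenthal's stopping-time space $S^1$ and its companion $B$ are unconditional counterparts of
$L^1$ and of the space of continuous functions on the Cantor set. They were studied by Bang and
Odell~\cite{BO}, and Apatsidis~\cite{Ap} proved that $S^1$ is \emph{primary}: in any
decomposition into two summands, one summand is isomorphic to the whole space.

Kania and Lechner~\cite{KL} placed both spaces in a larger family. Order the dyadic tree $\dtree$
linearly, first by length and then from left to right. Let $E$ be a real Banach space with a
normalised basis $(e_t)_{t\in\dtree}$ that is $1$-subsymmetric in this order. Writing $P_G$ for
the coordinate projection onto $G\subset\dtree$, one defines $S^E$ and $B^E$ as the completions
of $c_{00}(\dtree)$ under
\[
 \|x\|_{S^E}=\sup_{G\text{ antichain}}\|P_Gx\|_E
 \qquad\text{and}\qquad
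 \|x\|_{B^E}=\sup_{G\text{ branch}}\|P_Gx\|_E .
\]
The choice $E=\ell^1$ gives $S^1$ and $B$. Our subject is the pair of dual spaces $D^E=(S^E)^*$
and $(B^E)^*$, in which the coordinate functionals are denoted by $f_t$. \emph{We assume
throughout that the basis of $E$ is not equivalent to that of $c_0$.} In the excluded case both
duals are just renormings of $\ell^1$.\smallskip

An operator $T$ on one of these duals has \emph{$\delta$-large diagonal} if
$|\langle e_t,Tf_t\rangle|\ge\delta>0$ for all $t$. Following~\cite{LMMS}, the space has the
\emph{factorisation property} if for every such $T$ there are operators $A,B$ with $ATB=I$. We
speak of the \emph{sharp factorisation property} if, for each $\eta>0$, one can also achieve
$\|A\|\|B\|\le(1+\eta)/\delta$. The same terms apply to $\ell^p$-sums, with coordinates indexed
by $\N\times\dtree$.

The first main theorem of~\cite{KL} gives the corresponding factorisation property for $S^E$,
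$B^E$ and their $\ell^p$-sums for every $E$. Operators on $(B^E)^*$ are not treated there, and
$D^E$ is treated under an extra hypothesis. The basis of $E$ is \emph{incomparably non-$c_0$ on
antichains} if, for all pairwise incomparable sets $G_1,G_2,\ldots\subset\dtree$,
\begin{equation}\label{eq:KL}
 \inf_{n\in\N,\ \sum_{j\le n}|a_j|=1}\ \sup\ \sum_{j=1}^n|a_j|\,\|z_j\|_E=0 .
\end{equation}
Here the supremum runs over the vectors $z_j$ supported in $G_j$ whose sum has norm one in $E$
and is supported on an antichain. Under this hypothesis $D^E$ has the sharp factorisation
property \cite[Theorem~5.4]{KL}. We show that only the behaviour of $E^*$ at infinity matters.
Let $E^*_0$ be the closed span of the coordinate functionals in $E^*$.

\begin{dfn}
The space $E^*$ is \emph{non-$\ell^1$ at infinity} if every bounded, disjointly supported
sequence in $E^*$ is weakly null in the quotient $E^*/E^*_0$.
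\end{dfn}

This condition follows from~\eqref{eq:KL} and is strictly weaker. It holds whenever the basis is
shrinking, and for all Orlicz spaces $h_M$, with no $\Delta_2$-condition on $M$ or on its
conjugate (Lemma~\ref{lem:examples}). Its closest relative is the condition under which
Lechner~\cite{L1,L2} factored the identity of $E^*$ itself. Ansorena~\cite{An} showed that
Lechner's condition amounts to the absence of disjoint $\ell^1$-sequences in $E^*$; we require
their absence only modulo $E^*_0$.

\begin{mainth}\label{th:A}
Suppose that $E^*$ is non-$\ell^1$ at infinity. Then:
\begin{enumerate}[\upshape(i)]
\item $D^E$ and $\ell^p(D^E)$, $1\le p<\infty$, have the sharp factorisation property;
\item $(B^E)^*$ has the factorisation property.
\end{enumerate}
The spaces $\ell^\infty(D^E)$ and $\ell^\infty((B^E)^*)$ have the sharp factorisation property
without this hypothesis.
\end{mainth}

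Assertion (ii) is proved in Section~\ref{sec:B} and the rest in Section~\ref{sec:D}. In
particular, (ii) applies to the dual of the classical space $B$, where the subtree method
of~\cite{KL} is not available (Remark~\ref{rem:B}).\smallskip

It is natural to ask whether \cite[Theorem~5.4]{KL} holds with no hypothesis at all. Our second
result shows that it does not. Let $1=w_1\ge w_2\ge\cdots>0$ and $W(n)=w_1+\cdots+w_n$. The
Lorentz space $d(w,1)$ is normed by $\sum_nw_nx_n^*$, where $x^*$ is the decreasing rearrangement
of $|x|$.

\begin{mainth}\label{th:B}
Let $E=d(w,1)$, where $W(n)\to\infty$ and $\sup_nW(n^2)/W(n)<\infty$.
\begin{enumerate}[\upshape(i)]
\item The space $D^E$ has the factorisation property.
\item If also $W(2n)/W(n)\to1$, then there is an operator $T$ on $D^E$ such that $Tf_t=f_t$ for
all $t$, and $\|A\|\|B\|\ge5/4$ whenever $ATB=I$. Thus $D^E$ fails the sharp factorisation
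property.
\end{enumerate}
Both assertions apply to $w_n=1/n$.
\end{mainth}

The proof occupies Section~\ref{sec:Lorentz}. We do not settle whether $D^E$ and $(B^E)^*$ have
the factorisation property, with no prescribed constant, for every $E$.\smallskip

For a Banach space $Z$, let $\mathscr M_Z$ be the set of operators on $Z$ through which the
identity does not factor. If it is closed under addition, it is the unique maximal ideal of the
algebra $\mathscr B(Z)$ of all operators on $Z$~\cite{DJ}. See~\cite{AK} for a recent account of
this property and its relation to primarity.

\begin{mainth}\label{th:C}
Let $Z$ be any of the spaces for which a factorisation property is asserted in
Theorems~\ref{th:A} and~\ref{th:B}. Then $\mathscr M_Z$ is the unique maximal ideal of
$\mathscr B(Z)$. Among these spaces, $(B^E)^*$ and the $\ell^p$-sums $(1\le p\le\infty)$ are
primary. Moreover, $B^E$ is primary for every $E$.
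\end{mainth}

The proofs start by reducing $T$ to $I-S$, where $S$ vanishes on all the $f_t$. For
Theorem~\ref{th:A}(i) we find a subtree on which $S$ vanishes identically. For
Theorems~\ref{th:A}(ii) and~\ref{th:B}(i) we instead store the error caused by $S$ inside the
kernel of $S$ and add it back afterwards (Lemma~\ref{lem:record}).

\section{Preliminaries}

Our terminology follows~\cite{LT}. The letter $X$ stands for $S^E$ or $B^E$, and $Y=X^*$. We
identify $y\in Y$ with the family $y(t)=\langle e_t,y\rangle$, which makes $Y$ a Banach lattice,
and we regard $X$ as a subspace of $Y^*$. The \emph{rows} of an operator $T$ into $Y$ are the
countably many functionals $e_t\circ T$. The symbol $\mathsf E$ denotes the average over signs
$\eps_i=\pm1$. We shall use the lattice inequality
\begin{equation}\label{eq:signs}
 \textstyle\bigvee_i|x_i|\le\mathsf E\,\bigl|\sum_i\eps_ix_i\bigr| .
\end{equation}

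\subsection{The dyadic tree}
We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $0^n$ for a string of $n$
zeros. Points of $\Delta=\{0,1\}^{\N}$ are identified with branches, and $[t]\subset\Delta$ is the
set of branches through $t$.

An \emph{embedding} is a map $\sigma\colon\dtree\to\dtree$ that is increasing for the linear
order and satisfies $s\sqsubseteq t\Leftrightarrow\sigma(s)\sqsubseteq\sigma(t)$. Put
$Q_\sigma y=y\circ\sigma$, and let $J_\sigma y$ be $y\circ\sigma^{-1}$ on the range of $\sigma$
and zero elsewhere. These are norm-one operators on $Y$ with $Q_\sigma J_\sigma=I$
\cite[Lemma~4.2 and Remark~4.3]{KL}. We write $J$ and $Q$ for the operators associated with
$t\mapsto0^\frown t$. For $\gamma\in\Delta$, consider the embedding
\[
 \rho_\gamma(t_1,\ldots,t_n)=(1,t_1,\gamma_1,\ldots,t_n,\gamma_n).
\]
We have $QJ_{\rho_\gamma}=0$. Moreover,
\begin{equation}\label{eq:rho}
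 \text{if $\gamma_n\ne\gamma_n'$ and $|s|,|t|\ge n$, then $\rho_\gamma(s)$ and
 $\rho_{\gamma'}(t)$ are incomparable.}
\end{equation}

A set $G\subset\dtree$ is \emph{thin} if every node has an extension with no extension in $G$.
Finite unions of thin sets are thin. If $G$ is not thin, then every extension of some fixed node
has an extension in $G$. In that case $G$ contains the range of an embedding, and hence both an
infinite chain and an infinite antichain.

\subsection{Vectors at infinity}
Let $Y_0$ be the closed span of the $f_t$, let $R_k=P_{\{t\colon|t|\ge k\}}$, and put
\[
 \|y\|_\ess=\operatorname{dist}(y,Y_0)=\lim_k\|R_ky\| .
\]
We use the same notation in $E^*$. A functional or operator on $Y$ is \emph{singular} if it
vanishes on $Y_0$. Since $Y_0$ is a lattice ideal, the singular functionals form a band in $Y^*$.
On $\ell^p(Y)$, singular means vanishing on all the unit vectors $f_{k,t}$.

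The first lemma is Whitley's argument~\cite{Wh}.

\begin{lem}\label{lem:whitley}
If countably many functionals on $(\bigoplus_nZ_n)_{\ell^\infty}$ vanish on each $Z_n$, then
they all vanish on $(\bigoplus_{n\in N}Z_n)_{\ell^\infty}$ for some infinite $N\subset\N$.
\end{lem}

\begin{proof}
Take an uncountable almost disjoint family of infinite subsets of $\N$. Finitely many of its
members become disjoint after a finite set is removed. So for each of the functionals $\varphi$,
the norms of the corresponding restrictions add up to at most $\|\varphi\|$. Hence only
countably many restrictions are non-zero.
\end{proof}

If $Y=D^E$, let $\mathcal K$ be the set of those $v$ in the unit ball of $E^*$ that are supported
on an antichain. If $Y=(B^E)^*$, let $\mathcal K$ be the set of pairs $(b,v)$, where $b\in\Delta$
and $v$ is in the unit ball of $E^*$ and is supported on $b$. In both cases $\mathcal K$ is
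compact and metrisable under coordinatewise convergence. Vector integrals are taken
coordinatewise.

\begin{lem}\label{lem:rep}
Every $y\in Y$ equals $\int_{\mathcal K}v\,d\pi$ for a positive measure $\pi$ of mass $\|y\|$.
Conversely, let $v$ be a bounded $E^*$-valued map with measurable coordinates on a finite measure
space $(\Omega,\mu)$. Suppose that each value is supported on an antichain (if $Y=D^E$) or on a
branch (if $Y=(B^E)^*$). Then $y=\int v\,d\mu$ lies in $Y$, and
\[
 \|y\|\le\int\|v\|_{E^*}\,d\mu,\qquad \|y\|_\ess\le\int\|v\|_\ess\,d\mu .
\]
\end{lem}

\begin{proof}
The barycentres of probability measures on $\mathcal K$ form a weak*-compact, convex, symmetric
subset of the unit ball of $Y$ which norms $X$. So they fill that ball. The first inequality
follows from the definition of the norm of $X$. For the second, apply the first to $R_kv$ and use
dominated convergence.
\end{proof}

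\subsection{Spaces that are non-$\ell^1$ at infinity}
The hypothesis of Theorem~\ref{th:A} enters only through the next lemma. Its proof uses
Strassen's disintegration argument~\cite{St}.

\begin{lem}\label{lem:average}
Suppose that $E^*$ is non-$\ell^1$ at infinity. Let $v_1,v_2,\ldots$ be maps with measurable
coordinates from a probability space $(\Omega,\mu)$ into the unit ball of $E^*$. Assume that the
vectors $v_j(\omega)$ are disjointly supported for each $\omega$. Then for every $\eps>0$ some
finite convex combination satisfies $\int\|\sum_ja_jv_j\|_\ess\,d\mu<\eps$.
\end{lem}

\begin{proof}
Consider the continuous seminorm $p(a)=\int\|\sum_ja_j(\omega)v_j(\omega)\|_\ess\,d\mu$ on
$L^1(\mu;\ell^1)$. If the assertion fails, then $p\ge\eps$ on the convex hull of the unit vectors
of $\ell^1$, regarded as constant functions. By Hahn--Banach, there is a functional $g$ with
$|g|\le p$ which is at least $\eps$ on that hull. It is given by functions $g_j\in L^\infty(\mu)$,
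and $\int g_j\,d\mu\ge\eps$.

Test $|g|\le p$ on the functions $a\mathbf 1_H$, where $H$ is measurable and $a$ is a finitely
supported rational sequence. For almost every $\omega$ we obtain
$|\sum_ja_jg_j(\omega)|\le\|\sum_ja_jv_j(\omega)\|_\ess$ for all such $a$. So the numbers
$g_j(\omega)$ are the values at $v_j(\omega)$ of a functional of norm at most one on
$E^*/E_0^*$. Thus $|g_j|\le1$ and $g_j\to0$ almost everywhere, contrary to
$\int g_j\,d\mu\ge\eps$.
\end{proof}

\begin{lem}\label{lem:examples}
The space $E^*$ is non-$\ell^1$ at infinity if \eqref{eq:KL} holds, if the basis of $E$ is
shrinking, or if $E$ is an Orlicz space $h_M$. If $M$ fails the $\Delta_2$-condition at zero,
then $h_M$ fails~\eqref{eq:KL}.
\end{lem}

\begin{proof}
Let $G_j$ consist of the nodes $(0^j,1,0^r,1)$, $r\in\N$. These sets are infinite and their union
is an antichain. Finitely many disjointly and finitely supported vectors $z_j$ can be moved by a
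single increasing map so that $z_j$ lands in $G_j$. Hence \eqref{eq:KL} implies the same
statement with the supremum taken over all disjointly and finitely supported $z_j$ with
$\|\sum_jz_j\|_E=1$. This excludes block sequences equivalent to the basis of $c_0$, and so
proves the last assertion (see \cite[Proposition~4.a.4]{LT}).

If $E^*$ is not non-$\ell^1$ at infinity, there are $c>0$ and disjointly supported $v_j$ in its
unit ball with $\|\sum_j|a_j|v_j\|>c$ whenever $\sum_j|a_j|=1$. Nearly norm this sum by a
finitely supported unit vector $\sum_jz_j$ with $\supp z_j\subset\supp v_j$. Then
$\sum_j|a_j|\|z_j\|_E>c$, so \eqref{eq:KL} fails.

If the basis is shrinking, then $E^*=E^*_0$. If $E=h_M$, then $E^*$ is a renorming of
$\ell^\infty$ or of $\ell_{M^*}$, where $M^*$ is the conjugate function. The first case is clear.
In the second, let the $v_j$ be disjointly supported with $\sum_tM^*(|v_j(t)|)\le1$. For any $n$,
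a sufficiently remote tail of $\sum_{j\le n}\pm v_j$ has modular at most one. So these sums are
uniformly bounded in $E^*/E_0^*$, and $(v_j)$ is weakly null there.
\end{proof}

\section{The factorisation property and singular operators}

We begin with a diagonalisation of the kind used in~\cite{CL,KL}. It controls only the matrix of
the operator, and therefore needs no further hypothesis on $E$.

\begin{lem}\label{lem:reduce}
Let $T\in\mathscr B(Y)$ have $\delta$-large diagonal and let $\eta>0$. There are an embedding
$\sigma$, an operator $U$ with $\|U\|\le(1+\eta)/\delta$, and a singular operator $S$ such that
\[
 UTJ_\sigma=I-S .
\]
The same holds on $\ell^p(Y)$, $1\le p\le\infty$, with one embedding in each summand.
\end{lem}

\begin{proof}
The coordinate functionals of $E$ are subsymmetric and not equivalent to the basis of $\ell^1$,
so they are weakly null. Let $Y=D^E$. Then $(f_t)$ is weakly null along each infinite antichain,
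while $(e_t)$ is equivalent to the basis of $c_0$ along each infinite chain. For $Y=(B^E)^*$,
chains and antichains change places. In both cases the sets
\[
 \{t\colon|\langle e_t,Tf_s\rangle|>\eps\}\qquad\text{and}\qquad
 \{t\colon|\langle e_s,Tf_t\rangle|>\eps\}
\]
are therefore thin, for every $s$ and every $\eps>0$.

Choose the nodes $\sigma(t)$ recursively, in the linear order, with strictly increasing lengths
and with $\sigma(t^\frown i)\sqsupseteq\sigma(t)^\frown i$. This produces an embedding. By
avoiding finitely many thin sets at each step we can ensure that
\[
 \sum_{s\ne t}|\langle e_{\sigma(s)},Tf_{\sigma(t)}\rangle|\le\frac{\delta\eta}{1+\eta}.
\]
Let $D$ be the diagonal operator with entries
$\langle e_{\sigma(t)},Tf_{\sigma(t)}\rangle^{-1}$. Then $DQ_\sigma TJ_\sigma$ has diagonal $1$.
Its off-diagonal entries $r_{st}$ define an operator $\Xi y=\sum_{s\ne t}r_{st}y(t)f_s$ of norm
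at most $\eta/(1+\eta)$. The operators $DQ_\sigma TJ_\sigma$ and $I+\Xi$ agree on every $f_t$, so
we may take $U=(I+\Xi)^{-1}DQ_\sigma$.

For $\ell^p(Y)$, run the same recursion along an enumeration of $\N\times\dtree$ which is
increasing on each copy of the tree.
\end{proof}

The next criterion will be used when $S$ cannot be removed by passing to a subtree.

\begin{lem}\label{lem:record}
Let $S\in\mathscr B(Y)$ and $S_0=QSJ$. Suppose that $\Lambda,\Lambda'\in\mathscr B(Y)$ satisfy
\[
 S\Lambda=0,\qquad Q\Lambda=0,\qquad \Lambda'\Lambda=S_0^2 .
\]
Then the identity factors through $I-S$.
\end{lem}

\begin{proof}
For $M>0$ put $A=Q+M^{-1}\Lambda'$ and $B=J(I+S_0)+M\Lambda$. Since $(I-S)\Lambda=\Lambda$,
\begin{align*}
 A(I-S)B&=(I-S_0)(I+S_0)+\Lambda'\Lambda+M^{-1}\Lambda'(I-S)J(I+S_0)\\
 &=I+M^{-1}\Lambda'(I-S)J(I+S_0).
\end{align*}
This operator is invertible when $M$ is large.
\end{proof}

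\begin{proof}[Proof of Theorem~\ref{th:C}, given Theorems~\ref{th:A} and~\ref{th:B}]
Suppose that $A(T_1+T_2)B=I$ on $Y$. The two sets
$\{t\colon|\langle e_t,AT_iBf_t\rangle|\ge1/2\}$ cover the tree, so one of them is not thin and
contains the range of an embedding $\sigma$. The corresponding operator $Q_\sigma AT_iBJ_\sigma$
has large diagonal, whence $T_i\notin\mathscr M_Y$. So $\mathscr M_Y$ is closed under addition.
In $\ell^p(Y)$, do this in each summand and retain infinitely many summands that give the
same~$i$.

The subtrees rooted at the nodes $(0^n,1)$ span a complemented copy of $c_0(B^E)$ in $B^E$. As
$c_0(B^E)$ is isomorphic to its square, $B^E\cong B^E\oplus c_0(B^E)\cong c_0(B^E)$. By duality,
$(B^E)^*\cong\ell^1((B^E)^*)$. Also, $\mathscr M_{B^E}$ is an ideal for every $E$ by~\cite{KL}.

Thus each space $Z$ claimed to be primary is isomorphic to its own $c_0$- or $\ell^p$-sum, and
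$\mathscr M_Z$ is an ideal. If $P$ is a projection on $Z$, the identity factors through $P$ or
$I-P$, so one of the two ranges contains a complemented copy of $Z$. That range is isomorphic to
$Z$ by Pe{\l}czy\'nski's decomposition method.
\end{proof}

\section{Factorisation of the identity in $D^E$}\label{sec:D}

\subsection{Subspace annihilation}

\begin{lem}\label{lem:killD}
Suppose that $E^*$ is non-$\ell^1$ at infinity, and let $\varphi$ be a singular functional on
$D^E$. Then $\varphi J_{\rho_\gamma}=0$ for all but countably many $\gamma\in\Delta$.
\end{lem}

\begin{proof}
Otherwise there are $c>0$, distinct $\gamma^j\in\Delta$, and vectors $y_j$ of norm at most one,
supported in the range of $\rho_{\gamma^j}$, with $\varphi(y_j)\ge c$. Passing to a subsequence,
we may assume that $(\gamma^j)$ converges to some $\gamma$, and that the first place $n_j$ at
which $\gamma^j$ differs from $\gamma$ increases strictly with $j$. Delete from $y_j$ the
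coordinates $\rho_{\gamma^j}(t)$ with $|t|<n_j$. This does not change $\varphi(y_j)$, and
by~\eqref{eq:rho} it makes the supports of the $y_j$ pairwise incomparable.

By Lemma~\ref{lem:rep}, $y_j$ is the barycentre of a probability measure $\pi_j$ on $\mathcal K$.
On $\mathcal K^{\N}$, equipped with $\mu=\bigotimes_j\pi_j$, put
$v_j(\omega)=P_{\supp y_j}\omega_j$. For each $\omega$ the supports of the $v_j(\omega)$ are
disjoint and their union is an antichain. So every convex combination satisfies
\[
 c\le\|\varphi\|\Bigl\|\sum_ja_jy_j\Bigr\|_\ess
 \le\|\varphi\|\int\Bigl\|\sum_ja_jv_j\Bigr\|_\ess\,d\mu .
\]
This contradicts Lemma~\ref{lem:average}.
\end{proof}

\subsection{Factorisation of the identity}

\begin{proof}[Proof of Theorem~\ref{th:A}, except for {\upshape(ii)}]
Let $S$ be singular. By Lemma~\ref{lem:reduce}, it suffices to find contractions $\Phi,\Psi$ with
$\Psi\Phi=I$ and $S\Phi=0$.

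On $D^E$, apply Lemma~\ref{lem:killD} to the rows of $S$ to find $\gamma$ with
$SJ_{\rho_\gamma}=0$. Take $\Phi=J_{\rho_\gamma}$ and $\Psi=Q_{\rho_\gamma}$. On $\ell^p(D^E)$
with $p<\infty$, apply the lemma to the restrictions of all rows to all summands, and let
$J_{\rho_\gamma}$ and $Q_{\rho_\gamma}$ act in each summand. Then $S\Phi=0$ because the summands
span a dense subspace.

On $\ell^\infty(Y)$ we use Bourgain's localisation method~\cite{B2}. By
Lemma~\ref{lem:whitley}, $S$ vanishes on $(\bigoplus_{m\in N}Y_0)_{\ell^\infty}$ for some
infinite $N$. Choose an injection $m\colon\N^2\to N$. Let $\Phi((y_k)_k)$ have the entry
$y_k-R_ny_k$ at the place $m(k,n)$ and zeros elsewhere. Let the $k$th entry of $\Psi((z_m)_m)$ be
the weak* limit of $z_{m(k,n)}$ as $n$ runs through a fixed free ultrafilter. These operators
have the required properties.
\end{proof}

\section{Factorisation of the identity in $(B^E)^*$}\label{sec:B}

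In this section $Y=(B^E)^*$, and $E^*$ is non-$\ell^1$ at infinity.

\subsection{Measures at infinity}
For $E=\ell^1$, the following measures were introduced by Apatsidis~\cite{Ap}. Given a clopen set
$V\subset\Delta$, let $P_V$ be the projection onto $\{t\colon[t]\subset V\}$. For all but
finitely many $t$, the set $[t]$ lies in $V$ or in its complement. Since the norm of $Y$ is
additive on vectors with incomparable supports, the formula
\[
 m_y(V)=\|P_Vy\|_\ess
\]
is additive in $V$. It therefore defines a Borel measure on $\Delta$, of mass $\|y\|_\ess$, which
depends only on the class of $y$ in $\widetilde Y=Y/Y_0$.

We have $m_{ay}=|a|m_y$ and $|m_{y+z}-m_y|\le m_z$. Consequently $m_{y+z}=m_y+m_z$ if
$m_y\perp m_z$. Also, for a probability measure $\mu$, the set
$\widetilde Y_\mu=\{y\in\widetilde Y\colon m_y\ll\mu\}$ is a closed subspace, and
\[
 C_\mu=\{y\in Y\colon\|y\|\le2,\ m_y\le\mu\}
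\]
is a bounded solid set. Fix a maximal family $(\mu_\gamma)_{\gamma\in\Gamma}$ of mutually
singular probability measures on $\Delta$. It has at most continuum many members, so we may take
$\Gamma\subset\Delta$.

\begin{lem}\label{lem:decomp}
The image of $C_\mu$ spans a dense subspace of $\widetilde Y_\mu$. The space $\widetilde Y$ is
the $\ell^1$-sum of the subspaces $\widetilde Y_{\mu_\gamma}$, $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Given $y$ and a Borel set $H$, choose clopen sets $V_k$ with $m_y(V_k\triangle H)\to0$. As
$\|P_Vy-P_{V'}y\|_\ess=m_y(V\triangle V')$, the vectors $P_{V_k}y$ converge in $\widetilde Y$.
The limit $y_H$ depends additively on $H$, and its measure is $m_y|_H$. Taking
$H=\{dm_y/d\mu\le n\}$ gives the first assertion.

By maximality, $m_y$ is carried by countably many disjoint Borel sets $H_\gamma$ with
$m_y|_{H_\gamma}\ll\mu_\gamma$. Then $y=\sum_\gamma y_{H_\gamma}$ in $\widetilde Y$. Finally, the
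norm of $\widetilde Y$ is additive on vectors with mutually singular measures.
\end{proof}

We write $y^\gamma$ for the component of the class of $y$ in $\widetilde Y_{\mu_\gamma}$.

\subsection{Subspace annihilation}

\begin{lem}\label{lem:weaknull}
Every disjointly supported sequence in $C_\mu$ is weakly null in $\widetilde Y$.
\end{lem}

\begin{proof}
Let $y\in C_\mu$ and $\eps>0$, and choose $k$ with $\|R_ky\|\le\|y\|_\ess+\eps$. Represent $R_ky$
by a measure $\pi$ as in Lemma~\ref{lem:rep}, and let $\pi_1$ be its marginal on $\Delta$.
Disintegrating, we obtain $R_ky=\int\bar v(b)\,d\pi_1(b)$, where $\bar v(b)$ is supported on $b$
and has norm at most one.

For clopen $V$ we have $P_V\bar v(b)=0$ unless $b\in V$, so $m_y(V)\le\pi_1(V)$. Thus $\pi_1-m_y$
is a positive measure of mass at most $\eps$. It follows that
\[
 \Bigl\|y-\int v\,d\mu\Bigr\|_\ess\le\eps,\qquad\text{where}\quad
 v(b)=\frac{dm_y}{d\mu}(b)\,P_{\supp y}\,\bar v(b)
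\]
has norm at most one.

Do this for each term of a disjointly supported sequence $(y_j)$ in $C_\mu$. By
Lemmas~\ref{lem:rep} and~\ref{lem:average}, some convex combination of the $y_j$ has norm less
than $2\eps$ in $\widetilde Y$. The same is true of every subsequence, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:killB}
Let $S\in\mathscr B(Y)$ be singular and let $\nu$ be a probability measure on $\Delta$. There is
an embedding $\kappa$ such that $SJ_\kappa y=0$ whenever $m_y\ll\nu$.
\end{lem}

\begin{proof}
For $\alpha\in\Delta$ put $\alpha[n]=\sum_{i\le n}\alpha_i2^{i-1}<2^n$. Define
$\kappa_\alpha(\varnothing)=\varnothing$ and
\[
 \kappa_\alpha(t_1,\ldots,t_n)
 =\bigl(t_1,0^2,t_2,0^4,\ldots,t_{n-1},0^{2^{n-1}},t_n,0^{\alpha[n]}\bigr).
\]
These are embeddings, and any two of their ranges have finite intersection. They all induce the
same map $h(b)=(b_1,0^2,b_2,0^4,\ldots)$ on $\Delta$. For clopen $V$, the vectors
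$P_VJ_{\kappa_\alpha}y$ and $J_{\kappa_\alpha}P_{h^{-1}(V)}y$ differ in finitely many
coordinates. Hence $J_{\kappa_\alpha}$ maps $C_\nu$ into $C_{h_*\nu}$, where $h_*\nu$ is the
image measure.

Let $\varphi$ be a row of $S$ and let $\eps>0$. Only finitely many $\alpha$ satisfy
$\sup_{y\in C_\nu}|\varphi(J_{\kappa_\alpha}y)|>\eps$. Indeed, otherwise we could take a sequence
of witnesses and delete finitely many coordinates from each. This would give a disjointly
supported sequence in $C_{h_*\nu}$ on which $|\varphi|>\eps$, contrary to
Lemma~\ref{lem:weaknull}. So for all but countably many $\alpha$, the operator
$SJ_{\kappa_\alpha}$ vanishes on $C_\nu$. Now apply Lemma~\ref{lem:decomp}.
\end{proof}

The next proof uses the following case of \cite[Theorem~4.36]{AB}. Let $C$ be a bounded solid
subset of a Banach lattice, and let $\chi$ be a positive functional which tends to zero on each
disjoint sequence in $C$. Then for every $\eps>0$ there is $u\ge0$ such that
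$\chi((|y|-u)^+)<\eps$ for all $y\in C$.

\begin{lem}\label{lem:range}
Let $S\in\mathscr B(Y)$ be singular and let $\mu$ be a probability measure on $\Delta$. There is
a probability measure $\nu$ such that $m_{Sy}\ll\nu$ whenever $m_y\ll\mu$.
\end{lem}

\begin{proof}
It suffices to show that, for each $\eps>0$, only finitely many $\gamma$ satisfy
$\sup_{y\in C_\mu}\|(Sy)^\gamma\|>\eps$. By Lemma~\ref{lem:decomp}, we can then take for $\nu$ a
convex combination of countably many $\mu_\gamma$.

Suppose that $\|(Sy_j)^{\gamma_j}\|>\eps$ for distinct $\gamma_j$ and some $y_j\in C_\mu$. Compose
$y\mapsto(Sy)^{\gamma_j}$ with a functional norming $(Sy_j)^{\gamma_j}$. This gives singular
functionals $\chi_j$ with
\[
 \chi_j(y_j)>\eps\qquad\text{and}\qquad\sum_j|\chi_j(y)|\le\|S\|\|y\|\quad(y\in Y).
\]
Let $\chi$ be a weak* cluster point of the bounded sequence
$\mathsf E\,|\sum_{j\le n}\eps_j\chi_j|$. It is singular, and $\chi\ge|\chi_j|$ for all $j$
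by~\eqref{eq:signs}. By Lemma~\ref{lem:weaknull} and the result just quoted, there is $u\ge0$ in
$Y$ with $\chi((|y_j|-u)^+)<\eps/2$ for all $j$. Hence $|\chi_j|(u)>\eps/2$.

On the other hand, $|\chi_j|(u)$ is the norm of the functional $a\mapsto\chi_j(au)$ on
$\ell^\infty(\dtree)$. These functionals form a weakly unconditionally Cauchy series in
$\ell^\infty(\dtree)^*$, which contains no copy of $c_0$. So their norms tend to zero, a
contradiction.
\end{proof}

\subsection{Factorisation of the identity}

\begin{proof}[Proof of Theorem~\ref{th:A}{\upshape(ii)}]
By Lemma~\ref{lem:reduce}, we need only consider $I-S$ with $S$ singular. The operator $S_0=QSJ$
is singular too, so we may regard it as defined on $\widetilde Y$.

Fix $\gamma\in\Gamma$. Apply Lemma~\ref{lem:range} to $S_0$ and $\mu_\gamma$. Then apply
Lemma~\ref{lem:killB} to $SJ_{\rho_\gamma}$ and the resulting measure, obtaining an embedding
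$\kappa$. Let $J_\gamma$ and $Q_\gamma$ be the operators associated with
$\rho_\gamma\circ\kappa$. By construction,
\begin{equation}\label{eq:choice}
 SJ_\gamma S_0=0\ \text{ on }\widetilde Y_{\mu_\gamma},\qquad QJ_\gamma=0 .
\end{equation}
By~\eqref{eq:rho}, the ranges of finitely many of these embeddings become pairwise incomparable
once finitely many nodes are removed. Therefore
\[
 \sum_\gamma\|Q_\gamma y\|_\ess\le\|y\|_\ess,\qquad
 Q_\gamma J_{\gamma'}(Y)\subset Y_0\quad(\gamma\ne\gamma').
\]
Together with Lemma~\ref{lem:decomp}, this shows that the series
\[
 \Lambda y=\sum_{\gamma\in\Gamma}J_\gamma S_0y^\gamma,\qquad
 \Lambda'y=\sum_{\gamma\in\Gamma}S_0Q_\gamma y
\]
converge absolutely and define operators of norm at most $\|S_0\|$. It also gives
$\Lambda'J_\gamma=S_0$ for every $\gamma$, so that
$\Lambda'\Lambda y=\sum_\gamma S_0^2y^\gamma=S_0^2y$. Finally, $S\Lambda=Q\Lambda=0$
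by~\eqref{eq:choice}. Lemma~\ref{lem:record} completes the proof.
\end{proof}

\begin{rem}\label{rem:B}
Lemma~\ref{lem:killD} has no analogue in $B^*=(B^{\ell^1})^*$. Enumerate all embeddings as
$(\sigma_\xi)_{\xi<\mathfrak c}$. Choose recursively distinct branches $b_\xi$ such that $b_\xi$
meets the range of $\sigma_\xi$ in an infinite set $G_\xi$, and take a free ultrafilter
$\mathcal U_\xi$ on $G_\xi$. As $|\lim_{\mathcal U_\xi}y(t)|\le m_y(\{b_\xi\})$, the formula
$\varphi(y)=\sum_\xi\lim_{\mathcal U_\xi}y(t)$ defines a singular functional. Since
$\varphi(\mathbf 1_{G_\xi})=1$, we have $\varphi J_\sigma\ne0$ for every embedding $\sigma$.
\end{rem}

\section{Application to Lorentz spaces}\label{sec:Lorentz}

From now on $E=d(w,1)$, $X=S^E$ and $Y=D^E$. We assume that $W(n)\to\infty$ and
$W(n^2)\le KW(n)$ for all $n$; in particular, $W(n)/n\to0$. Put $W(0)=0$.

\subsection{The structure of singular operators}
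The \emph{width} $\wid G$ of a finite set $G\subset\dtree$ is the largest size of an antichain
in $G$. It is subadditive, and $\|\mathbf 1_G\|_X=W(\wid G)$. For $y\in Y$, let $p_n(y)$ be the
supremum of $\sum_{t\in G}|y(t)|$ over the finite sets $G$ of width at most $n$. Then
\begin{equation}\label{eq:p}
 p_n(y)\le W(n)\|y\|\qquad\text{and}\qquad\lim_kp_n(R_ky)=0 .
\end{equation}
Indeed, if the limit exceeded some $\eps>0$, then taking the union of $r$ disjoint sets would
give $r\eps\le p_{rn}(y)\le W(rn)\|y\|$ for all $r$.

For finitely supported $x$, put
\[
 \Theta(x)=\int_0^\infty W\bigl(\wid\{|x|>\lambda\}\bigr)\,d\lambda,\qquad
 x^\#(n)=\max_{\substack{G\text{ antichain}\\|G|=n}}\ \min_{t\in G}|x(t)| .
\]
For $\lambda\ge0$ we have $x^\#(n)>\lambda$ exactly when $\wid\{|x|>\lambda\}\ge n$.

\begin{lem}\label{lem:choquet}
With $K_1=35K$, every finitely supported $x$ satisfies $\|x\|_X\le\Theta(x)\le K_1\|x\|_X$.
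\end{lem}

\begin{proof}
The first inequality follows from the formula
$\|z\|_E=\int_0^\infty W(\#\{|z|>\lambda\})\,d\lambda$.

For each of the finitely many $i$ with $x^\#(4i^2)>0$, take an antichain $G_i$ of size $4i^2$ on
which $|x|\ge x^\#(4i^2)$. Choose $t_i\in G_i$ uniformly and independently. Call $i$ \emph{good}
if $t_j\not\sqsubseteq t_i$ for all $j\ne i$. An antichain contains at most one initial segment
of a given node, so $i$ is good with probability at least $1-\sum_j(4j^2)^{-1}>1/2$. The nodes
with good indices are distinct and form an antichain, so
$\|x\|_X\ge\sum_{i\text{ good}}w_i|x(t_i)|$. Taking expectations, with
$n(\lambda)=\wid\{|x|>\lambda\}$,
\[
 2\|x\|_X\ge\sum_iw_ix^\#(4i^2)
 =\int_0^\infty W\bigl(\lfloor\sqrt{n(\lambda)}/2\rfloor\bigr)\,d\lambda .
\]
If $n\ge4$ and $i=\lfloor\sqrt n/2\rfloor$, then $W(n)\le W(16i^2)\le16KW(i)$. The levels with
$n(\lambda)\le3$ contribute at most $3\|x\|_\infty$ to $\Theta(x)$. So
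$\Theta(x)\le(3+32K)\|x\|_X$.
\end{proof}

For an infinite set $N\subset\N$, write $\mathcal G_N=(\bigoplus_{n\in N}\ell^1_n)_{\ell^\infty}$.

\begin{thm}\label{thm:G}
Every singular operator $S\in\mathscr B(Y)$ factors through $\mathcal G_N$, for every infinite
$N\subset\N$.
\end{thm}

\begin{proof}
We first prove the following claim. If $F$ is a finite-dimensional space of singular functionals
and $\eps>0$, then there are $r,m\in\N$ and operators
\begin{equation}\label{eq:local}
 F\xrightarrow{\ U\ }\ell^1_r(\ell^\infty_m)\xrightarrow{\ V\ }Y^*,\qquad
 \|U\|\le5K_1,\quad\|V\|\le4K,
\end{equation}
such that $VU$ is within $\eps$ of the inclusion. The singular functionals form an order complete
Banach lattice, so $F$ is an arbitrarily small perturbation of a subspace of the span of finitely
many disjoint positive singular functionals $\varphi_1,\ldots,\varphi_m$. It is therefore enough
to treat that span, with $\|U\|\le4K_1$.

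\step{Approximation by disjoint vectors}
Let $H\subset Y$ be finite, let $k\in\N$, and put $u=\sum_{y\in H}|y|$. The finitely additive
measures $G\mapsto\varphi_i(P_Gu)$ are pairwise disjoint and vanish on finite sets. So there is a
partition $G_1,\ldots,G_m$ of $\{t\colon|t|\ge k\}$ with
$|\varphi_i(y)-\varphi_i(P_{G_i}y)|<1/k$ for $y\in H$. The principle of local reflexivity gives
$x_i'\in X$ with $\langle x_i',P_{G_i}y\rangle=\varphi_i(P_{G_i}y)$ for $y\in H$, and
$\|\sum_ia_ix_i'\|\le2\|\sum_ia_i\varphi_i\|$ for all scalars $a_i$.

Let $x_i$ be the restriction of $x_i'$ to a large finite subset of $G_i$.
Using~\eqref{eq:signs} and the disjointness of the $\varphi_i$, we obtain
\begin{equation}\label{eq:approx}
 |\langle x_i,y\rangle-\varphi_i(y)|<\frac1k\quad(y\in H),\qquad
 \Bigl\|\sum_ia_ix_i\Bigr\|\le2\Bigl\|\sum_ia_i\varphi_i\Bigr\| .
\end{equation}

\step{Splitting into scales}
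Let $n_j=\min\{n\colon W(n)\ge2^j\}$ for $j\ge0$, so that $W(n_j)\le2^{j+1}$. Since
$\sum_{j\colon n_j\le n}2^j\le2W(n)$, Lemma~\ref{lem:choquet} gives
\begin{equation}\label{eq:scales}
 \sum_j2^jz^\#(n_j)\le2\Theta(z)\le2K_1\|z\|_X
\end{equation}
for finitely supported $z$. The sets
$G_{ij}=\{t\colon x_i^\#(n_{j+1})<|x_i(t)|\le x_i^\#(n_j)\}$ partition the support of $x_i$, and
$\wid G_{ij}<n_{j+1}$. Put $\beta_{ij}=2^jx_i^\#(n_j)$ and $x_{ij}=P_{G_{ij}}x_i/\beta_{ij}$,
with $0/0=0$. Fix $j_0$ with $n_{j_0}\ge m$. For $j\ge j_0$,
\[
 \Bigl\|\sum_ia_ix_{ij}\Bigr\|\le2^{-j}W(mn_{j+1})\max_i|a_i|\le4K\max_i|a_i| .
\]
Thus $V(a_{ij})=\sum_{j\ge j_0}\sum_ia_{ij}x_{ij}$ defines an operator
$\ell^1(\ell^\infty_m)\to X$ of norm at most $4K$. Define $U\colon F\to\ell^1(\ell^\infty_m)$ by
$U(\sum_ia_i\varphi_i)=(a_i\beta_{ij})$. Applying \eqref{eq:scales} to $z=\sum_ia_ix_i$ and
using~\eqref{eq:approx}, we get $\|U\|\le4K_1$.

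\step{Passing to the limit}
The vector $x_i-VU\varphi_i$ has coordinates bounded by $2\|\varphi_i\|$. Its support has width
less than $n_{j_0}$ and lies in $\{t\colon|t|\ge k\}$. By \eqref{eq:p} and~\eqref{eq:approx},
$VU\varphi_i\to\varphi_i$ weak* along the directed set of pairs $(H,k)$.

Take an ultrafilter refining the order filter of this set. The corresponding ultrapower of
$\ell^1$ is an $L^1$-space, so that of $\ell^1(\ell^\infty_m)$ is a space $L^1(\ell^\infty_m)$.
The operators $U$, and the weak* limits of the operators $V$, factor the inclusion $F\to Y^*$
exactly through this space. Insert a finite-rank conditional expectation which nearly fixes the
image of $F$. Its range is isometric to some $\ell^1_r(\ell^\infty_m)$, and the claim follows.

\step{Conclusion of the proof}
Apply the claim, with $\eps=1/k$, to the span of the rows $e_t\circ S$ with $|t|<k$.
Dualising~\eqref{eq:local} gives uniformly bounded operators
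$B_k\colon Y\to\ell^\infty_{r_k}(\ell^1_{m_k})$ and
$A_k\colon\ell^\infty_{r_k}(\ell^1_{m_k})\to Y$ with
$\|A_kB_k-(I-R_k)S\|\le\|S\|/k$. So $S$ is the composition of $y\mapsto(B_ky)_k$ with the map
sending $(z_k)_k$ to the weak* limit of $A_kz_k$ along a free ultrafilter. The intermediate space
is the $\ell^\infty$-sum of a sequence of spaces of the form $\ell^1_m$, so it is isometric to a
complemented subspace of $\mathcal G_N$.
\end{proof}

\subsection{Factorisation of the identity}
For the rest of the paper, fix the antichain $t_i=(1,0^i,1)$, $i\in\N$.

\begin{proof}[Proof of Theorem~\ref{th:B}{\upshape(i)}]
Choose successive finite intervals $I_n\subset\N$ such that
$\omega_n:=\sum_{i\in I_n}w_i\ge W(|I_n|)/2$. For $i\in I_n$ and $1\le r\le n$, let
$t_{i,r}=t_i{}^\frown0^r$. Define $\Phi\colon\mathcal G_\N\to Y$ and
$\Psi\colon Y\to\mathcal G_\N$ by
\[
 (\Phi a)(t_{i,r})=w_ia_{n,r}\quad(i\in I_n),\qquad
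 (\Psi y)_{n,r}=\omega_n^{-1}\sum_{i\in I_n}y(t_{i,r}),
\]
where $\Phi a$ vanishes at all other nodes. Then $\Psi\Phi=I$. We have $\|\Psi\|\le2$
by~\eqref{eq:p}, and $\|\Phi\|\le1$ because
\[
 |\langle x,\Phi a\rangle|\le\|a\|\sum_iw_i\max_r|x(t_{i,r})|\le\|a\|\|x\|_X .
\]

By Lemma~\ref{lem:reduce}, it suffices to consider $I-S$ with $S$ singular.
Lemma~\ref{lem:whitley} gives an infinite set $N$ such that $S\Phi$ vanishes on $\mathcal G_N$.
By Theorem~\ref{thm:G}, $(QSJ)^2=A'B'$ with $B'\colon Y\to\mathcal G_N$ and
$A'\colon\mathcal G_N\to Y$. Extend $A'$ by zero on the remaining summands of $\mathcal G_\N$.
Then $\Lambda=\Phi B'$ and $\Lambda'=A'\Psi$ satisfy the hypotheses of Lemma~\ref{lem:record}.
\end{proof}

\subsection{Failure of the sharp estimate}
For $U\in\mathscr B(Y)$, let $U^\circ y$ be the weak* limit of $U(y-R_ky)$. The limit exists
because $\sum_t|y(t)\langle x,Uf_t\rangle|\le\|U\|\|x\|\|y\|$. We have $\|U^\circ\|\le\|U\|$, and
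$U-U^\circ$ is singular. Moreover, $2U^\circ y-Uy$ is the weak* limit of $U(y-2R_ky)$, and
$\|y-2R_ky\|=\|y\|$. Hence
\begin{equation}\label{eq:reflect}
 \|2U^\circ-U\|\le\|U\| .
\end{equation}

We shall use Bourgain's theorem~\cite{B1} that $L^1(C[0,1])$ and all its duals have the
Dunford--Pettis property. The space $\mathcal G_\N$ is complemented in the first dual. So
$g_i^*(g_i)\to0$ whenever $(g_i)$ and $(g_i^*)$ are weakly null in $\mathcal G_\N$ and
$\mathcal G_\N^*$, respectively.

\begin{lem}\label{lem:peak}
Let $A\in\mathscr B(Y)$ with $\|A\|\le1$, and let $(y_i)$ be a weakly null sequence in $Y$ with
$\langle e_{t_i},Ay_i\rangle\to1$. Then for every $\eps>0$ there is $m$ such that
$p_m(y_i)>1-\eps$ for infinitely many $i$.
\end{lem}

\begin{proof}
The sequence $(e_{t_i})$ is weakly null in $X$, since $W(n)/n\to0$. By Theorem~\ref{thm:G} and
Bourgain's theorem, $\langle e_{t_i},(A-A^\circ)y_i\rangle\to0$. Put
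$\xi_i(t)=\langle e_{t_i},Af_t\rangle$. Then
$\sum_t\xi_i(t)y_i(t)=\langle e_{t_i},A^\circ y_i\rangle\to1$, so there are finitely supported
restrictions $x_i$ of $\xi_i$ with $\langle x_i,y_i\rangle\to1$.

For finite sets $I\subset\N$ and $G\subset\dtree$ we have
$\|P_G\sum_{i\in I}\pm\xi_i\|_X\le\|\sum_{i\in I}\pm e_{t_i}\|_X=W(|I|)$. By~\eqref{eq:signs},
\begin{equation}\label{eq:max}
 \Bigl\|\bigvee_{i\in I}|x_i|\Bigr\|_X\le W(|I|).
\end{equation}
In particular $\|x_i\|_X\le1$. So for each $\theta>0$, the widths of the sets $\{|x_i|>\theta\}$
are bounded independently of $i$.

Suppose that the assertion fails for some $\eps$, and fix $\theta>0$. For large $i$, the set
$\{|x_i|>\theta\}$ contributes at most $1-\eps$ to $\langle x_i,y_i\rangle$. So the remaining
part of $x_i$ has norm at least $2c$, where $c=\eps/(4\sup_i\|y_i\|)$. By
Lemma~\ref{lem:choquet},
$\int_0^\theta W(\wid\{|x_i|>\lambda\})\,d\lambda\ge2c$ for large $i$. We can therefore choose
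recursively $\theta_1>\theta_2>\cdots>0$ and $i_1<i_2<\cdots$ with
\[
 \int_{\theta_{k+1}}^{\theta_k}W\bigl(\wid\{|x_{i_k}|>\lambda\}\bigr)\,d\lambda\ge c .
\]
Lemma~\ref{lem:choquet} and~\eqref{eq:max} now give
$cn\le\Theta(\bigvee_{k\le n}|x_{i_k}|)\le K_1W(n)$ for all $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}{\upshape(ii)}]
We construct a singular operator $S$ which detects every possible right factor $B$, and then
use~\eqref{eq:reflect}.

\step{A trace on $Y$}
We adapt Dixmier's construction~\cite{Di}. Fix a Banach limit and put
\[
 \tau(y)=\LIM_k\frac{p_{2^k}(y)}{W(2^k)}\qquad(y\in Y).
\]
This is a lattice seminorm which is dominated by the norm and vanishes on $Y_0$. Since
$W(2n)/W(n)\to1$, shift invariance shows that the numerator may be replaced by $p_{2^{k+l}}(y)$
for any fixed $l$. For $y,z\ge0$ we have $p_n(y)+p_n(z)\le p_{2n}(y+z)$, so $\tau$ is additive on
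the positive cone. By Kakutani's theorem, there is a lattice homomorphism $y\mapsto\hat y$ from
$Y$ into an $L^1$-space with $\|\hat y\|_1=\tau(y)$.

\step{Construction of the operator}
Given a sequence $(z_i)$ of disjointly and finitely supported vectors and an infinite set
$N=\{i_1<i_2<\cdots\}$, write $z^N=\sum_kw_kz_{i_k}$, the sum being coordinatewise. Let
$\mathcal D$ be the set of all pairs $d=(u_d,(z_i))$ such that $u_d$ is in the unit ball of $Y$
and $z^N\in Y$ for every $N$. Well-order $\mathcal D$ in type at most $\mathfrak c$.

We choose recursively sets $N_d$ so that the vectors $z_d=z^{N_d}$ have pairwise disjoint images
$\hat z_d$. This is possible for the following reason. Fix $d$ and let $N$ run through an almost
disjoint family of size $\mathfrak c$. The images of the vectors $z^N$ are pairwise disjoint, so
each earlier $\hat z_{d'}$ meets only countably many of them. There are fewer than $\mathfrak c$
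earlier indices.

Put $g_d(y)=\int\hat y\,\sign\hat z_d$. Then $\sum_d|g_d(y)|\le\tau(y)\le\|y\|$, and we define
\[
 Sy=\sum_{d\in\mathcal D}g_d(y)u_d,\qquad T=I-15S .
\]
The operator $S$ is singular, has norm at most one, and factors through $\ell^1(\mathcal D)$. In
particular, $Tf_t=f_t$ for all $t$.

\step{A functional that is small on the range of $B$}
Suppose that $ATB=I$, with $\|A\|=1$ and $\|B\|=C$. The vectors $y_i=Bf_{t_i}$ are weakly null, so
$\|Sy_i\|\to0$ by the Schur property. Hence $\langle e_{t_i},Ay_i\rangle\to1$. In particular, some
row $\psi=e_s\circ A$ has norm at least $1/(2C)$. Put $\varphi=\psi S/\|\psi\|$. From
$15\psi SB=\psi B-e_s$ we obtain
\begin{equation}\label{eq:small}
 \|\varphi\|\le1,\qquad\|\varphi B\|\le\frac{C+2C}{15}=\frac C5 .
\end{equation}

\step{The same functional is large on the range of $B^\circ$}
Let $0<\eps<1$. After passing to a subsequence of $(t_i)$ and relabelling, we can find $l\in\N$
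and disjoint finite sets $G_i$ of width at most $2^l$ such that
\begin{equation}\label{eq:hump}
 \|P_{G_i}y_i\|_{\ell^1}\ge1-\eps,\qquad\sum_{i\ne j}\|P_{G_i}y_j\|_{\ell^1}<\infty .
\end{equation}
Indeed, take $m=2^l$ from Lemma~\ref{lem:peak}, applied with $\eps/2$. At the $i$th step,
use~\eqref{eq:p} to choose a level $k$ beyond the earlier sets such that $p_m(R_ky_j)<4^{-i}$ for
$j<i$. Then select $y_i$ with $p_m(y_i)>1-\eps/2$ and
$\|y_i-R_ky_i\|_{\ell^1}<\min(\eps/2,4^{-i})$. Finally, let $G_i\subset\{t\colon|t|\ge k\}$
nearly attain $p_m(R_ky_i)$.

Put $z_i=P_{G_i}y_i$. For an infinite set $N=\{i_1<i_2<\cdots\}$, the vector
$v^N=\sum_kw_kf_{t_{i_k}}$ has norm one, and $B^\circ v^N=\sum_kw_ky_{i_k}$ coordinatewise.
By~\eqref{eq:hump}, the restriction of $B^\circ v^N$ to $\bigcup_{i\in N}G_i$ differs from $z^N$
by a summable family. Hence $z^N\in Y$. Moreover, $p_{2^ln}(z^N)\ge(1-\eps)W(n)$ for all $n$, so
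$\tau(z^N)\ge1-\eps$.

Choose $u$ in the unit ball of $Y$ with $\psi(u)\ge(1-\eps)\|\psi\|$. Then $d=(u,(z_i))$ belongs
to $\mathcal D$. Let $v=v^{N_d}$ and $y=B^\circ v$. We have $\hat y=\hat z_d+r$, where $r$ is
disjoint from $\hat z_d$ and $\|r\|_1\le C-\tau(z_d)$. Therefore $g_d(y)=\tau(z_d)$ and
$\sum_{d'\ne d}|g_{d'}(y)|\le\|r\|_1$, which gives
\[
 \varphi(B^\circ v)\ge(1-\eps)\tau(z_d)-\bigl(C-\tau(z_d)\bigr)\ge2-3\eps-C .
\]

\step{Conclusion of the proof}
Combining the last estimate with \eqref{eq:reflect} and~\eqref{eq:small}, we get
\[
 C\ge\varphi(2B^\circ v-Bv)\ge2(2-3\eps-C)-\frac C5 .
\]
Thus $16C/5\ge4-6\eps$. Letting $\eps\to0$ yields $C\ge5/4$.
\end{proof}

\end{document}
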